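\documentclass{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\bk}[1]{\left\langle #1\right\rangle}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\Sch}{\mathrm{Sch}}

\title{A fast algorithm for Stallings foldings over cubulated\\ locally quasiconvex hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a cubulated hyperbolic group whose finitely generated subgroups are all quasiconvex. We prove that a subgroup generated by words of total length $N$ has a Stallings graph with $O(N)$ vertices, and we give a folding algorithm that constructs this graph in time $O(N\log^*(N))$. Within the same time one can decide subgroup membership, find the index of a subgroup, and compute a presentation for it. The theorem applies to all one-relator groups with torsion, hyperbolic surface groups, hyperbolic limit groups, and convex cocompact Kleinian groups of infinite covolume. The algorithm is local and combinatorial. Its running time is controlled by the dimensions of certain vector spaces over a division ring.
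\end{abstract}

\section{Introduction}

Stallings \cite{Sta} represented a finitely generated subgroup of a free group by a finite labelled graph, obtained by folding a bouquet of generators. Touikan \cite{Tou} showed that this graph can be found in time $O(N\log^*(N))$, where $N$ is the total length of the generators and $\log^*$ is the iterated logarithm. Cookson and Touikan \cite{CT} obtained the same bound for virtually free groups. In their setting it suffices to attach a bounded number of relator loops at each vertex of the input and then to fold.

In a one-ended group the loops that have been attached may call for further loops, and a fold may set this growth off again. For some hyperbolic groups the process never ends, and subgroup membership is undecidable \cite{Rips}. For quasiconvex subgroups a suitable process does end \cite{KMW}, but the proof does not say when. We show that, in a cubulated hyperbolic group, if every finitely generated subgroup has a finite Stallings graph, then these graphs have linear size and can be found as quickly as in a free group. The following special case is proved in Section \ref{sec:intro-proof}.

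\begin{thm}\label{thm:intro}
Let $G$ be a one-relator group with torsion or the fundamental group of a closed hyperbolic surface, with a fixed finite generating set. There is an algorithm that, given words $w,w_1,\ldots,w_n$ of total length $N$, decides in time $O(N\log^*(N))$ whether $w$ represents an element of $\bk{w_1,\ldots,w_n}\leq G$.
\end{thm}

\begin{conv}
The ambient group and its generating set are fixed. Constants may depend on them, and a finite amount of data about them is built into the algorithms. Nothing is assumed about the number $n$ of input words, which we take to be nonempty. As in \cite{CT}, we count pointer operations and operations on integers of bounded size. The factor $\log^*(N)$ comes only from the disjoint set data structure, so it can be replaced by the inverse Ackermann function \cite{Tar}.
\end{conv}

\subsection{Main results}

Let $G$ be a hyperbolic group with a finite generating set $Y$. We call $G$ \emph{locally quasiconvex} if its finitely generated subgroups are quasiconvex, and \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. In the term \emph{free-by-cyclic}, the free kernel may have infinite rank.

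The Schreier graph $\Sch(H)$ of $H\leq G$ has vertices $Hg$ and an edge labelled $y$ from $Hg$ to $Hgy$ for each $y\in Y$. Following \cite{Git,KMW}, the \emph{Stallings graph} $\calS(H)$ is the union of the loops in $\Sch(H)$ that are based at $H$ and labelled by geodesic words. It depends only on $H$ and $Y$, and a geodesic word represents an element of $H$ exactly when it labels a loop at the base vertex of $\calS(H)$.

\begin{thm}\label{thm:main}
Let $G$ be a locally quasiconvex hyperbolic group that is cubulated or virtually free-by-cyclic, and fix a finite generating set $Y$. There are a constant $C$ and an algorithm with the following property. Given words $w_1,\ldots,w_n$ in $Y^{\pm1}$ of total length $N$, the algorithm outputs the Stallings graph of $H=\bk{w_1,\ldots,w_n}$ in time $O(N\log^*(N))$. This graph has at most $CN$ vertices. In particular $H$ is $CN$-quasiconvex.
\end{thm}

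Local quasiconvexity is necessary, since $\calS(H)$ is finite only if $H$ is quasiconvex. We know of no locally quasiconvex hyperbolic group that fails the other hypothesis, and a conjecture of Abdenbi and Wise \cite[Conjecture 1.6]{AW} predicts that there is none; see the introduction of \cite{Lin1}. Besides virtually free groups and cocompact Fuchsian groups, Theorem \ref{thm:main} covers:
\begin{itemize}
\item one-relator groups whose relator has primitivity rank different from $2$, which include those with torsion and those with negative immersions \cite{KL,Lin1};
\item hyperbolic limit groups \cite{Dah,Wise};
\item convex cocompact Kleinian groups of infinite covolume \cite{Can,Wise}.
\end{itemize}

The next statement collects the applications in Section \ref{sec:applications}.

\begin{thm}\label{thm:apps}
Let $G$ be as in Theorem \ref{thm:main}, let subgroups be given by tuples of words, and let $N$ be the total length of the input. In time $O(N\log^*(N))$ one can:
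\begin{itemize}
\item decide whether a word represents an element of a subgroup;
\item decide whether two subgroups are equal;
\item compute the index of a subgroup, finite or infinite;
\item compute a presentation of a subgroup, of total length $O(N)$.
\end{itemize}
The Stallings graph of the intersection of two subgroups can be computed in time $O(N^2\log^*(N))$.
\end{thm}

\subsection{Relationship to other work}

Kapovich \cite{Kap} showed how to compute a quasiconvexity constant for a quasiconvex subgroup, and Kharlampovich, Miasnikov and Weil \cite{KMW} showed how to compute its Stallings graph. The problems above were therefore known to be decidable in locally quasiconvex hyperbolic groups. These algorithms search until a certificate appears, and they come with no explicit bound in terms of $N$. Kapovich, Weidmann and Miasnikov \cite{KWM} developed folding for graphs of groups. Their termination argument uses the ascending chain condition in the edge groups, which fails for the non-abelian free edge groups needed here.

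The closest quantitative results beyond virtually free groups come from the perimeter method of McCammond and Wise \cite{MW}. It applies to presentations satisfying certain numerical inequalities, such as $\bk{Y\mid r^m}$ with $m$ large. With it Schupp \cite{Sch} obtained quadratic time membership algorithms for orientable hyperbolic surface groups and for certain Coxeter groups, and quartic time algorithms for their finite extensions. We are not aware of an earlier subquadratic bound for surface groups, or of an earlier polynomial bound for all one-relator groups with torsion. The latter were shown to be locally quasiconvex only recently, by Linton \cite{Lin1}.

We use two structure theorems of Linton, which are stated as Theorem \ref{thm:linton}. The data structures come from \cite{Tou}, and attaching relator loops along the edges labelled by a stable letter is the edge saturation of \cite{CT}. The plan of bounding the work by a decreasing quantity is that of \cite{MW}. Our quantity is homological. Condition (3) of Definition \ref{defn:admissible} is a strengthened form, for a pair of subgroups, of the $L^2$-independence of Antol\'in and Jaikin-Zapirain \cite{AJ}. The passage from the group to finite graphs in Lemma \ref{lem:independent} follows an idea from proofs of the Hanna Neumann conjecture \cite{Fri,Min,AJ}. A related inequality for a single complex, bounding area by Euler characteristic in partial mapping tori of finite height, is due to Abdenbi and Wise \cite{AW}. The new ingredients are Theorem \ref{thm:splitting} and its use to bound the total growth of a graph over a whole folding process, including growth that is later folded away.

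\subsection{Structure of the paper}

Section \ref{sec:splitting} finds a finite index subgroup of $G$ that is an HNN extension of a free group with independent edge groups. Section \ref{sec:graphs} turns this independence into a family of potentials on folded graphs. The algorithm and its running time are in Section \ref{sec:algorithm}. Section \ref{sec:correct} proves correctness and deduces Theorem \ref{thm:main}, and Section \ref{sec:applications} contains the applications. Everything is trivial for finite groups, so we assume that $G$ is infinite. We use standard facts about hyperbolic spaces from \cite{BH}.

\section{A splitting with independent edge groups}\label{sec:splitting}

\subsection{Fox calculus over a division ring}

Let $V$ be a free group of finite rank and fix a bi-invariant order on it. The formal series $\sum_{g\in V}a_gg$ with rational coefficients and well-ordered support form a division ring $D\supset\Q V$, by the Malcev--Neumann theorem \cite{Neu}. The series supported on a subgroup form a division subring. The restriction of a series to any subset of $V$ is again in $D$. Our vector spaces are left $D$-spaces. They are used only in proofs, and the algorithm never computes with them.

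Let $I$ be the augmentation ideal of $\Q V$. Put
\[
U=D\otimes_{\Q V}I,\qquad d(g)=1\otimes(g-1),\qquad \partial(a\otimes x)=ax\in D.
\]
Then $d(gh)=d(g)+g\,d(h)$ and $\partial d(g)=g-1$. As $b$ runs over a basis of $V$, the vectors $d(b)$ form a basis of $U$. One can picture a vector as a possibly infinite $1$-chain on the corresponding Cayley tree, with $g\,d(b)$ the edge from $g$ to $gb$. Then $d(g)$ is the path from $1$ to $g$, and $\partial$ is the usual boundary.

A vector is \emph{finite} if its coordinates lie in $\Q V$. It is \emph{close to} a subgroup $S$ if its coordinates are supported on finitely many sets of the form $gSh$. A change of basis of $V$ multiplies the coordinates on the right by a matrix over $\Q V$, so neither notion depends on the basis. A finite vector $z$ with $\partial z=0$ is zero, because a tree has no nonzero finite cycles.

For a free factor $S$ of $V$, let $U(S)$ be the span of $d(S)$ and let $Z(S)=U(S)\cap\ker\partial$. Given $z\in U(S)$ and a coset $cS$, write $z=\sum a_b\,d(b)$ over a basis of $S$ and restrict each $a_b$ to $cS$. The resulting vector $z|_{cS}$ does not depend on the basis of $S$, since the change of basis matrices have entries in $\Q S$. We have
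\begin{equation}\label{eqn:restrict}
\partial(z|_{cS})=(\partial z)|_{cS}.
\end{equation}
If $S'$ is a free factor of $S$ and $z\in U(S')$, then $z|_{cS}\in U(S')$, as one sees by extending a basis of $S'$ to $S$.

\begin{lem}\label{lem:separation}
Let $P$ be a free factor of $V$, and let $S\leq V$ meet every conjugate of $P$ trivially. If $z\in U(P)$ is close to $S$ and $\partial z\in\Q V$, then $z$ is finite. If moreover $\partial z=0$, then $z=0$.
\end{lem}
\begin{proof}
If $x,x'\in cP\cap gSh$, then $x^{-1}x'\in P\cap h^{-1}Sh=1$. Thus $cP$ meets $gSh$ at most once, and every $z|_{cP}$ is finite. By \eqref{eqn:restrict}, $z|_{cP}$ vanishes unless $cP$ meets the finite support of $\partial z$.
\end{proof}

\subsection{Admissible splittings}

Let $A$ and $X$ be finite sets, let $V=F(A)$, and let $\alpha,\omega:F(X)\to V$ be injective homomorphisms with images $P_\alpha$ and $P_\omega$. We identify elements of free groups with freely reduced words. Consider the HNN extension
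\begin{equation}\label{eqn:hnn}
G'=\bk{A,t \mid \alpha(x)\,t=t\,\omega(x),\ x\in X}.
\end{equation}
A \emph{type} is a triple $(\sigma,g,\tau)$ with $\sigma,\tau\in\{\alpha,\omega\}$ and $g\in V$. It is \emph{inessential} if $\sigma=\tau$ and $g\in P_\sigma$, and \emph{essential} otherwise. The $2|X|$ types $(\sigma,\sigma(x),\sigma)$ with $x\in X$ are \emph{basic}. Adjoin two new basis vectors $\iota_\alpha,\iota_\omega$ to $U$, and associate to each type the vector
\[
[\sigma,g,\tau]=\iota_\sigma+d(g)-g\,\iota_\tau\ \in\ \widehat U=U\oplus D\iota_\alpha\oplus D\iota_\omega .
\]

\begin{defn}\label{defn:admissible}
The splitting \eqref{eqn:hnn} is \emph{admissible} if:
\begin{enumerate}
\item[(1)] each of $P_\alpha$ and $P_\omega$ is a free factor of $V$;
\item[(2)] $P_\alpha\cap gP_\omega g^{-1}=1$ for all $g\in V$;
\item[(3)] for every essential type $\beta$, the vector $[\beta]$ and the $2|X|$ vectors of the basic types are linearly independent.
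\end{enumerate}
\end{defn}

\begin{thm}\label{thm:splitting}
An infinite group $G$ as in Theorem \ref{thm:main} has a finite index subgroup $G'$ with an admissible splitting.
\end{thm}

\subsection{An example: the surface of genus two}

Take $A=\{a,b,c\}$, $X=\{x\}$, $\alpha(x)=a$ and $\omega(x)=ab^{-1}c^{-1}bc$. Then $G'$ is the fundamental group of the closed orientable surface of genus two. The subgroups $P_\alpha,P_\omega$ are non-conjugate cyclic free factors, which gives (1) and (2). The map $\partial$ is injective on $U(P_\sigma)$, and the vector there with boundary $1$ is $\rho_\sigma=(\sigma(x)-1)^{-1}d(\sigma(x))$. Expanding the geometric series shows that $\rho_\sigma$ is a ray in the axis of $\sigma(x)$. A failure of (3) for $(\sigma,g,\tau)$ would give $\rho_\sigma+d(g)-g\rho_\tau=0$. The axes of $\sigma(x)$ and $g\tau(x)g^{-1}$ would then share an end, so these elements would commute and the type would be inessential. Hence this splitting is admissible.

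\subsection{The proof of Theorem \ref{thm:splitting}}

We start from the following results. The second one refines the work of Feighn and Handel \cite{FH}.

\begin{thm}[Linton]\label{thm:linton}
\leavevmode
\begin{enumerate}
\item[(a)] A cubulated locally quasiconvex hyperbolic group is virtually free-by-cyclic \cite[Appendix]{FLS}.
\item[(b)] A finitely generated group $\mathbb F\rtimes\mathbb Z$, with $\mathbb F$ free, is an HNN extension of a finitely generated free group in which both associated subgroups are free factors \cite[Theorem 4.1]{Lin2}.
\end{enumerate}
\end{thm}

Thus $G$ has a finite index subgroup
\[
G_0=\bk{B,s\mid s^{-1}es=\phi(e),\ e\in E},
\]
where $B$ is free of finite rank and $E,\phi(E)$ are free factors of $B$. The group $G_0$ is torsion-free, hyperbolic and locally quasiconvex. Put $B_i=s^{-i}Bs^i$ and $E_i=s^{-i}Es^i$. The normal closure $K$ of $B$ is the amalgam $\cdots *_{E_0}B_0*_{E_1}B_1*_{E_2}\cdots$. Let $V_{a,b}=\bk{B_a,\ldots,B_{b-1}}$ for $a<b$, and let $V_{a,a}=E_a$. Amalgamating with $B_i$ along one of its free factors amounts to taking a free product with a complement. So the groups $V_{a,b}$ are free, and for $a\leq j\leq b$ there are $J,J'$ with
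\begin{equation}\label{eqn:bases}
V_{a,j}=J*E_j,\qquad V_{j,b}=E_j*J',\qquad V_{a,b}=J*E_j*J'.
\end{equation}

\begin{lem}\label{lem:height}
There is $k\geq1$ such that $V_{a,b}\cap gE_jg^{-1}=1$ whenever $g\in K$ and $j\geq b+k$.
\end{lem}
\begin{proof}
Being quasiconvex, $E$ has finite height \cite{GMRS}: there is $k$ such that the stabilizers of any $k$ distinct cosets of $E$ have finite, hence trivial, intersection. So no nontrivial element fixes $k$ edges of the Bass--Serre tree of $G_0$. The quotient of this tree by $K$ is a line. Number its edges so that $E_i$ fixes an edge above the $i$th one. The group $V_{a,b}$ preserves a subtree lying above the edges $a,\ldots,b$. An element of the intersection also fixes an edge above the $j$th, and hence the arc joining that edge to the subtree. It therefore fixes at least $k$ edges.
\end{proof}

Let $r$ be the rank of $E$ and let $m=(r+1)k$. Set $t=s^{2m}$ and
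\[
V=V_{0,2m},\quad V_\alpha=V_{0,m},\quad V_\omega=V_{m,2m},\quad P_\alpha=E_0,\quad M=E_m,\quad P_\omega=E_{2m}.
\]
The subgroup $G'=\bk{K,t}$ has index $2m$ in $G_0$. It is the HNN extension of $V$ in which $t$ conjugates $P_\alpha$ to $P_\omega$, so choosing bases puts it in the form \eqref{eqn:hnn}. Conditions (1) and (2) follow from \eqref{eqn:bases} and Lemma \ref{lem:height}. We prove (3) in two steps.

\begin{lem}\label{lem:cycles}
The spaces $Z(P_\alpha)$, $Z(M)$ and $Z(P_\omega)$ intersect pairwise trivially.
\end{lem}
\begin{proof}
Put $T_j=Z(E_0)\cap Z(E_j)$ for $0\leq j\leq2m$. For $j\leq j'$, equation \eqref{eqn:bases} gives $U(V_{0,j})\cap U(V_{j,j'})=U(E_j)$, so $T_{j'}\subset T_j$.

Suppose $T_j\neq0$ and $j+k\leq 2m$. A vector of $T_j$ corresponds to a solution $(a_b,a'_{b'})$ of
\[
\sum_b a_b\,d(b)=\sum_{b'}a'_{b'}\,d(b'),\qquad \sum_b a_b(b-1)=0,
\]
where $b$ and $b'$ run over bases of $E_0$ and $E_j$. Written in a basis of $V_{0,j}$, this is a homogeneous linear system with coefficients in $\Q V_{0,j}$. Having a nonzero solution over $D$, it has one over the division subring of series supported on $V_{0,j}$. Hence $T_j$ contains a nonzero vector close to $V_{0,j}$. By Lemmas \ref{lem:height} and \ref{lem:separation} that vector is not in $Z(E_{j+k})$. Thus $\dim T_{j+k}<\dim T_j$.

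Since $\dim T_0\leq r$, we get $T_m=T_{2m}=0$. The same argument starting from $E_m$ shows that $Z(E_m)\cap Z(E_{2m})=0$.
\end{proof}

\begin{lem}
The splitting of $G'$ satisfies condition (3).
\end{lem}
\begin{proof}
A linear combination of the vectors of the basic types has the form
\[
z_\alpha+z_\omega-(\partial z_\alpha)\iota_\alpha-(\partial z_\omega)\iota_\omega,\qquad z_\sigma\in U(P_\sigma),
\]
and its coefficients are the coordinates of $z_\alpha$ and $z_\omega$. If it vanishes, then $z_\alpha=-z_\omega\in Z(P_\alpha)\cap Z(P_\omega)=0$. So these vectors are independent. Suppose that $[\sigma,g,\tau]$ lies in their span. We must show that this type is inessential. The argument is symmetric in $\alpha$ and $\omega$, so let $\sigma=\alpha$. There are $z_\alpha\in U(P_\alpha)$ and $z_\omega\in U(P_\omega)$ with
\begin{equation}\label{eqn:relation}
z_\alpha+d(g)+z_\omega=0,\qquad
\partial z_\alpha=\begin{cases}1-g&\text{if }\tau=\alpha,\\ 1&\text{if }\tau=\omega.\end{cases}
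\end{equation}

In the Bass--Serre tree of $V=V_\alpha*_MV_\omega$, let $\eta$ be the geodesic from the vertex $V_\alpha$ to the vertex $gV_\tau$, and let $h_1M,\ldots,h_lM$ be its edges in order. Note that $l$ is even exactly when $\tau=\alpha$. Put $h_0=1$ and $h_{l+1}=g$. Then $h_i^{-1}h_{i+1}$ lies in $V_\alpha$ for even $i$ and in $V_\omega$ for odd $i$. Write
\[
d(g)=\sum_{i=0}^l h_i\,d(h_i^{-1}h_{i+1})=d_\alpha+d_\omega,
\]
where $d_\alpha\in U(V_\alpha)$ collects the even terms and $d_\omega\in U(V_\omega)$ the odd terms. By \eqref{eqn:relation} and \eqref{eqn:bases},
\[
y:=z_\alpha+d_\alpha=-z_\omega-d_\omega\in U(V_\alpha)\cap U(V_\omega)=U(M),
\]
and in both cases of \eqref{eqn:relation} we find
\begin{equation}\label{eqn:dy}
\partial y=\sum_{i=1}^l(-1)^{i+1}h_i .
\end{equation}

Let $v=cV_\nu$, with $\nu\in\{\alpha,\omega\}$, be a vertex not on $\eta$. Then $d_\nu|_v=0$, so $y|_v=\pm z_\nu|_v$ lies in $U(M)\cap U(P_\nu)$. The coset $v$ contains none of $h_1,\ldots,h_l$, so $\partial(y|_v)=0$. Lemma \ref{lem:cycles} now gives $y|_v=0$. Every edge not on $\eta$ has an endpoint not on $\eta$. Therefore the coordinates of $y$ in a basis of $M$ are supported on $h_1M\cup\cdots\cup h_lM$.

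It follows that $z_\alpha=y-d_\alpha$ is close to $M$. By Lemmas \ref{lem:height} and \ref{lem:separation} it is finite, and hence so is $y$. If $l\geq1$, then by \eqref{eqn:dy} the finite vector $y|_{h_1M}$ has boundary $h_1$. This is impossible, because the boundary of a finite vector has coefficient sum zero. So $l=0$, $\tau=\alpha$ and $y=0$. Then $d(g)=-z_\alpha\in U(P_\alpha)$. In a basis of $V$ extending a basis of $P_\alpha$, this says that the reduced path from $1$ to $g$ uses only edges labelled in $P_\alpha$. Thus $g\in P_\alpha$.
\end{proof}

This proves Theorem \ref{thm:splitting}.

\section{Labelled graphs, bridges and potentials}\label{sec:graphs}

\begin{conv}
From now on we fix a finite index subgroup $G'\leq G$ and an admissible splitting \eqref{eqn:hnn}. Graphs called $\Gamma$ are finite, directed and labelled in $A\cup\{t\}$.
\end{conv}

Paths may cross edges in either direction. The \emph{value} of a path is the group element represented by its label. A connected based graph \emph{defines} the subgroup formed by the values of its based loops, and it has a unique based morphism to the Schreier graph of that subgroup. A \emph{fold} identifies two edges with the same label and either the same initial vertex or the same terminal vertex. It does not change the subgroup. A graph is \emph{folded} if it admits no fold. In a folded graph a path is determined by its first vertex and its label, and removing its backtracks freely reduces its label.

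\subsection{Bridges, links and strips}

Each $t$-edge $p$ of $\Gamma$ has two ends, which we call \emph{ports}. The $\alpha$-port $p_\alpha$ sits at its initial vertex, and the $\omega$-port $p_\omega$ sits at its terminal vertex. A \emph{bridge of type $(\sigma,g,\tau)$} consists of a port $p_\sigma$, a port $q_\tau$, and a path of $A$-edges from the first to the second whose label is the freely reduced word $g$. The ports may coincide and the path may be empty. In a folded graph a bridge is determined by its type and its first vertex.

Let $x\in X$. A \emph{link labelled $x$} from a $t$-edge $p$ to a $t$-edge $q$ is a pair of bridges, one of type $(\sigma,\sigma(x),\sigma)$ from $p_\sigma$ to $q_\sigma$ for each $\sigma\in\{\alpha,\omega\}$. These bridges are its \emph{sides}. In other words, a link is a closed path labelled by a relator of \eqref{eqn:hnn}. The \emph{wall graph} $\Delta(\Gamma)$ is the $X$-labelled graph whose vertices are the $t$-edges and whose edges are the links. We say that $u\in F(X)$ is \emph{readable at $p$} if it labels a path in $\Delta(\Gamma)$ starting at $p$.

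Let $u=y_1\cdots y_l$ be freely reduced, with $y_j\in X^{\pm1}$. The \emph{$u$-strip} is the ladder whose rungs are $t$-edges $p^0,\ldots,p^l$, with a path labelled $\sigma(y_j)$ from $p^{j-1}_\sigma$ to $p^j_\sigma$ for each $j$ and $\sigma$. To \emph{attach} it at a $t$-edge $p$ is to glue it to $\Gamma$ by identifying $p^0$ with $p$. This makes $u$ readable at $p$. It does not change the subgroup defined by $\Gamma$, because all loops in the strip have trivial value.

\subsection{The potentials}

Let $\calC(\Gamma)$ be the $D$-space whose basis consists of the $A$-edges and the ports of $\Gamma$. Define a linear map $\partial$ from $\calC(\Gamma)$ to the $D$-space on the vertices as follows. A port is sent to the vertex where it sits, and an edge labelled $a$ from $v$ to $v'$ is sent to $av'-v$. Let $\calZ(\Gamma)$ be the kernel.

A path $\gamma$ of $A$-edges gives a vector $[\gamma]$. An edge $e$ labelled $a$ gives $e$, its reverse gives $-a^{-1}e$, and $[\gamma\gamma']=[\gamma]+g[\gamma']$ where $g$ is the value of $\gamma$. Removing backtracks does not change $[\gamma]$. A bridge $b$ of type $(\sigma,g,\tau)$, running along $\gamma$ from $p_\sigma$ to $q_\tau$, gives
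\[
[b]=p_\sigma+[\gamma]-g\,q_\tau\in\calZ(\Gamma).
\]

\begin{defn}
Let $\Gamma$ be folded and let $\beta$ be an essential type. Let $\calR_\beta(\Gamma)$ be the span of the vectors $[b]$, where $b$ is a side of a link or a bridge of type $\beta$. The \emph{$\beta$-potential} of $\Gamma$ is
\[
\Phi_\beta(\Gamma)=\dim_D\bigl(\calZ(\Gamma)/\calR_\beta(\Gamma)\bigr).
\]
\end{defn}

The first lemma shows that potentials cannot increase. The other two will tell us when one of them drops.

\begin{lem}\label{lem:onto}
Let $\Gamma$ be folded, and obtain $\Gamma'$ by attaching a strip and folding completely. For every essential $\beta$, the morphism $\Gamma\to\Gamma'$ induces a surjection
\[
\calZ(\Gamma)/\calR_\beta(\Gamma)\to\calZ(\Gamma')/\calR_\beta(\Gamma').
\]
\end{lem}
\begin{proof}
A morphism induces a linear map on $\calC$ that commutes with $\partial$. It sends links to links and bridges to bridges of the same type. So the map is defined.

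Let $\Gamma^+$ be $\Gamma$ with the strip attached, and let $z\in\calZ(\Gamma^+)$. Working from the last rung to the first, subtract multiples of the sides of the new links to remove all the new ports from $z$. What remains involves no new $A$-edge either: these edges form two arcs hanging from $\Gamma$, and an outermost edge with nonzero coefficient would contribute to the boundary. Thus $\calZ(\Gamma^+)$ is spanned by $\calZ(\Gamma)$ and sides of links.

It remains to see that a single fold is surjective on $\calZ$. Suppose it identifies edges $e,e'$ that share one end, and let $v,v'$ be their other endpoints. The map on $\calC$ is surjective, and the kernel of the map on the vertex spaces is spanned by $v-v'$. Now $v-v'$ is the boundary of a vector killed by the fold. For $A$-edges this vector is a multiple of $e-e'$, and for $t$-edges it is the difference of their ports at $v$ and $v'$. Hence any preimage of an element of $\calZ$ can be corrected to a preimage with zero boundary.
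\end{proof}

\begin{lem}\label{lem:independent}
Let $\Gamma$ be folded and let $\beta$ be essential. The vectors $[b]$, where $b$ runs over all bridges whose type is basic or equal to $\beta$, are linearly independent.
\end{lem}
\begin{proof}
Each $a\in A$ gives a partial injection of the vertex set. Extend these to permutations, obtaining a right action of $V$. Fix a vertex $v$, and for a vertex $v'$ put $S(v')=\{g\in V: v\cdot g=v'\}$. Define a $\Q$-linear map $\pi:\calC(\Gamma)\to\widehat U$ by
\[
\pi(\lambda e)=\lambda|_{S(v')}\,d(a),\qquad \pi(\lambda p_\sigma)=\lambda|_{S(v')}\,\iota_\sigma\qquad(\lambda\in D),
\]
where $e$ is an edge labelled $a$ starting at $v'$, and $p_\sigma$ is a port sitting at $v'$. We have $S(v'\cdot h)=S(v')h$, so $(\lambda h)|_{S(v'\cdot h)}=(\lambda|_{S(v')})h$. Applying this to each term of $[b]$ shows that
\[
\pi(\lambda[b])=\lambda|_{S(v_b)}\,[\theta]
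\]
for a bridge $b$ of type $\theta$ with first vertex $v_b$.

Suppose $\sum_b\lambda_b[b]=0$. Apply $\pi$ and use condition (3). For each type $\theta$ involved, the sum of $\lambda_b|_{S(v_b)}$ over the bridges of type $\theta$ is zero. These bridges have distinct first vertices, so the sets $S(v_b)$ are disjoint and each $\lambda_b|_{S(v_b)}$ is zero. Given $b$ and $g\in V$, the choice $v=v_b\cdot g^{-1}$ puts $g$ in $S(v_b)$. Hence every $\lambda_b$ vanishes.
\end{proof}

\begin{lem}\label{lem:detect}
Let $\Gamma$ be folded, let $\beta$ be essential, and let $u\in F(X)$. Let $b$ be a bridge of type $(\sigma,\sigma(u)g,\tau)$ starting at $p_\sigma$, where $(\sigma,g,\tau)$ is either $\beta$ or $(\sigma,1,\sigma)$. Then $[b]\in\calR_\beta(\Gamma)$ if and only if $u$ is readable at $p$.
\end{lem}
\begin{proof}
Add edges to $\Gamma$ so that every label, including $t$, gives a permutation of the vertices. This produces a folded graph $\widehat\Gamma$ with $\calC(\Gamma)\subset\calC(\widehat\Gamma)$. Write $u=x_1^{\epsilon_1}\cdots x_l^{\epsilon_l}$, with prefixes $u_0,\ldots,u_l$. Reading $\sigma(u_j)$ from $p_\sigma$ in $\widehat\Gamma$ leads to a $\sigma$-port $p^j_\sigma$. The ports $p^{j-1}_\sigma$ and $p^j_\sigma$ are joined, in the direction given by $\epsilon_j$, by a bridge $b_j$ of the basic type $(\sigma,\sigma(x_j),\sigma)$. A bridge $b'$ of type $(\sigma,g,\tau)$ joins $p^l_\sigma$ to the last port of $b$. We have
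\begin{equation}\label{eqn:expand}
[b]=\sum_{j=1}^l\epsilon_j\,\sigma(u_j')\,[b_j]+\sigma(u)[b'],
\end{equation}
where $u'_j=u_{j-1}$ if $\epsilon_j=1$ and $u'_j=u_j$ if $\epsilon_j=-1$. Either $b'$ has type $\beta$ or $[b']=0$.

If $u$ is readable at $p$ in $\Gamma$, then each $b_j$ is a side of a link of $\Gamma$ and $b'$ lies in $\Gamma$. So $[b]\in\calR_\beta(\Gamma)$.

Conversely, since $u$ is freely reduced, the pairs $(u'_j,x_j)$ are distinct. So if one bridge occurs several times among the $b_j$, its total coefficient in \eqref{eqn:expand} is a signed sum of distinct elements of $V$, and is still nonzero. By Lemma \ref{lem:independent} applied to $\widehat\Gamma$, the vector $[b]$ can lie in $\calR_\beta(\Gamma)$ only if every $b_j$ is a side of a link of $\Gamma$. These links form a path labelled $u$ in $\Delta(\Gamma)$ starting at $p$.
\end{proof}

\section{The folding algorithm}\label{sec:algorithm}

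\subsection{Rules and saturation}\label{sec:rules}

Let $L_0$ bound the lengths of the words $\sigma(x)$. By condition (1), each of $\alpha,\omega$ extends to an isomorphism from a free group containing $X$ in its basis onto $V$. Cooper's bounded cancellation lemma \cite{Coo} therefore gives $L_1\geq1$ with the following property:
\begin{quote}
$(*)$ if $\sigma(u)$ and $\sigma(u')$ have a common prefix of length $L_1$, then $u$ and $u'$ begin with the same letter.
\end{quote}
Put $L=L_1+2L_0$.

\begin{defn}
A \emph{rule} is a pair $(\theta,u)$, where $\theta=(\sigma,g,\tau)$ is a type with $|g|\leq L$, and either
\begin{itemize}
\item $\theta$ is inessential and $u\in F(X)$ satisfies $\sigma(u)=g$, or
\item $\theta$ is essential and $u$ is any letter of $X^{\pm1}$.
\end{itemize}
A bridge of type $\theta$ starting at $p_\sigma$ \emph{violates} this rule if $u$ is not readable at $p$.
\end{defn}

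There are finitely many rules. The algorithm enforces them in any order.

\begin{itemize}
\item \textbf{Input:} A connected based graph $\Gamma_0$ with $N\geq1$ edges.
\item \textbf{The algorithm:}
\begin{enumerate}
\item \textit{Vertex saturation.} At each vertex of $\Gamma_0$ attach an outgoing $t$-edge with a new terminal vertex.
\item \textit{Folding.} Fold completely.
\item \textit{Conditional edge saturation.} While some bridge, starting at a port of a $t$-edge $p$, violates a rule $(\theta,u)$, attach the $u$-strip at $p$ and fold completely.
\end{enumerate}
\item \textbf{Output:} The resulting graph $\Gamma_F$.
\end{itemize}

For instance, in the genus two example let $\Gamma_0$ consist of an $a$-loop and a $t$-loop. The $a$-loop is a bridge that violates the rule $((\alpha,a,\alpha),x)$. Attaching the $x$-strip and folding creates a loop labelled $b^{-1}c^{-1}bc$ at the base vertex, which shows that this commutator lies in $\bk{a,t}$.

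\subsection{Analysis of the running time}

\begin{prop}\label{prop:count}
Each rule is applied at most $4N+2$ times. In particular, the algorithm terminates, and it creates $O(N)$ vertices and edges in total.
\end{prop}
\begin{proof}
After step 2 there are at most $2N+1$ edges, and each contributes at most two basis vectors to $\calC$. So at that moment every potential is at most $4N+2$. By Lemma \ref{lem:onto}, no potential increases afterwards.

Fix a rule $(\theta,u)$ with $\theta=(\sigma,g,\tau)$. If $\theta$ is essential, put $\beta=(\sigma,\sigma(u)^{-1}g,\tau)$, which is again essential. Otherwise put $\beta=(\alpha,1,\omega)$. Suppose that the rule is applied to a violating bridge $b$, turning $\Gamma$ into $\Gamma'$. By Lemma \ref{lem:detect}, $[b]\notin\calR_\beta(\Gamma)$, whereas the image of $[b]$ lies in $\calR_\beta(\Gamma')$. The surjection of Lemma \ref{lem:onto} thus has a nonzero kernel, and $\Phi_\beta(\Gamma')<\Phi_\beta(\Gamma)$. This can happen at most $4N+2$ times. Finally, the strips that occur in the rules have bounded size.
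\end{proof}

\begin{prop}\label{prop:time}
The algorithm can be implemented to run in time $O(N\log^*(N))$.
\end{prop}
\begin{proof}
As in \cite{Tou}, the vertices of the current graph are classes in a disjoint set structure. Each class has a table containing at most one neighbour for each letter of $(A\cup\{t\})^{\pm1}$. Whenever inserting an edge or merging two tables would put two neighbours in one entry, we keep one and place the pair on a queue of pending identifications. To fold completely we empty the queue, merging the classes of each pair if they differ. An insertion or a merge adds boundedly many pairs to the queue, and there are fewer merges than vertices created. By Proposition \ref{prop:count}, all the folding takes $O(N)$ pointer and disjoint set operations.

To find violations we keep a list \texttt{PENDING}. We append to it all vertices present after step 1, all vertices of each attached strip, and both vertices in each merge. When the graph is folded we take an entry of the list and look for a violating bridge whose path contains the corresponding vertex. This requires inspecting a ball of bounded radius. If we find one, we apply its rule and keep the entry. Otherwise we delete the entry. We stop when the list is empty. There are $O(N)$ entries and $O(N)$ rule applications, and hence $O(N)$ inspections.

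We claim that, whenever the graph is folded, every violating bridge contains a listed vertex. This holds after step 2, and deleting an entry preserves it. Suppose that applying a rule turns $\Gamma$ into $\Gamma'$, and that a violating bridge of $\Gamma'$ avoids the newly listed vertices. Each of its vertices then has a unique preimage, which is not in the strip. So its path and its two ports lift to a bridge of $\Gamma$. The lift violates the same rule, since readable words remain readable. Hence it contains a vertex that was listed and still is. This proves the claim, so no violation remains when we stop.

In all we use $O(N)$ disjoint set operations, which take time $O(N\log^*(N))$ by \cite{Tar}.
\end{proof}

\section{Proof of correctness}\label{sec:correct}

\subsection{Reduced words}

The rules concern only short bridges. We first show that they control the long ones too.

\begin{lem}\label{lem:local-global}
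If $\Gamma_F$ has a bridge of type $(\sigma,\sigma(u),\sigma)$ from $p_\sigma$ to $q_\sigma$, then $u$ labels a path from $p$ to $q$ in $\Delta(\Gamma_F)$.
\end{lem}
\begin{proof}
Every vertex of $\Gamma_F$ is joined to a port by a path of at most $L_0$ edges labelled in $A$. Indeed this is true after step 1, and it is preserved by attaching strips and by folding.

We use induction on $|u|$. If $u=1$ then $p=q$, since $\Gamma_F$ is folded. Otherwise write $u=yu''$, where $y$ is the first letter. It suffices to show that $y$ is readable at $p$. For if it leads to $p'$, then a bridge of type $(\sigma,\sigma(u''),\sigma)$ joins $p'_\sigma$ to $q_\sigma$, and induction applies.

If $|\sigma(u)|\leq L$, a rule makes all of $u$ readable at $p$. Otherwise follow the bridge for $L_1+L_0$ edges, continue along at most $L_0$ edges labelled in $A$ to a port, and remove backtracks. We obtain a bridge starting at $p_\sigma$, of some type $(\sigma,g,\tau)$ with $|g|\leq L$, where $g$ and $\sigma(u)$ share a prefix of length $L_1$. If this type is essential, then every letter is readable at $p$. If it is inessential, then $g=\sigma(u')$ with $u'$ readable at $p$, and $u'$ begins with $y$ by $(*)$.
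\end{proof}

Call a word in $(A\cup\{t\})^{\pm1}$ \emph{reduced} if it is freely reduced and has no subword $t^{-1}\alpha(u)t$ or $t\,\omega(u)t^{-1}$. By Britton's lemma, a nonempty reduced word is nontrivial in $G'$.

\begin{prop}\label{prop:embed}
Let $H'\leq G'$ be the subgroup defined by $\Gamma_0$. Then $\Gamma_F$ also defines $H'$. Every path in $\Gamma_F$ has the same endpoints and value as some path with reduced label. The morphism from $\Gamma_F$ to the Schreier graph of $H'$ in $G'$ is injective.
\end{prop}
\begin{proof}
No step of the algorithm changes the subgroup. A subpath labelled $t^{-1}\alpha(u)t$ crosses a $t$-edge $p$ backwards, follows a bridge from $p_\alpha$ to some $q_\alpha$, and crosses $q$. By Lemma \ref{lem:local-global} there is a path of links labelled $u$ from $p$ to $q$. Their $\omega$-sides form a path with the same endpoints and value as the subpath, and with no $t$-edges. Subpaths labelled $t\,\omega(u)t^{-1}$ are treated symmetrically. Making these replacements and removing backtracks eventually gives a reduced label.

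If two vertices have the same image in the Schreier graph, then, since $\Gamma_F$ defines $H'$, they are joined by a path of trivial value. A reduced such path is empty, so the vertices are equal. Injectivity on edges follows because $\Gamma_F$ is folded.
\end{proof}

\subsection{Geodesics}

\begin{lem}\label{lem:track}
There is $R_0$ such that, in the Cayley graph of $G'$ with respect to $A\cup\{t\}$, the $R_0$-neighbourhood of any path $\gamma$ with reduced label contains every geodesic $\eta$ with the same endpoints.
\end{lem}
\begin{proof}
Let triangles in this graph be $\delta$-slim. Write $\gamma=\gamma_0f_1\gamma_1\cdots f_l\gamma_l$, where the $f_j$ are $t$-edges crossed in either direction and the $\gamma_j$ consist of $A$-edges. As $V$ is quasiconvex, the $\gamma_j$ are uniform quasigeodesics. So we may assume $l\geq1$.

Let $a_j$ be the initial vertex of the directed $t$-edge underlying $f_j$, and let $\Pi_j=a_jP_\alpha$. These cosets are $\kappa$-quasiconvex for a fixed $\kappa$. Since the label is reduced, they are the successive edges of a geodesic in the Bass--Serre tree of \eqref{eqn:hnn}. Hence $\eta$ contains a point $a_j'$ of each $\Pi_j$.

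Free factors are malnormal, so conditions (1) and (2) imply that the stabilizers of $\Pi_j$ and $\Pi_{j+1}$ intersect trivially. If $x,x'\in\Pi_j\cap\Pi_{j+1}h$ for some $h\in G'$, then $x'x^{-1}$ lies in both stabilizers, and so $x=x'$. Consequently the number of points of $\Pi_j$ within distance $2\kappa+2\delta$ of $\Pi_{j+1}$ is at most the size of a ball of that radius.

Let $0<j<l$, and let $\rho$ be the distance between a geodesic $[a_j,a_{j+1}]$ and the segment $[a'_j,a'_{j+1}]$ of $\eta$. Since quadrilaterals are $2\delta$-slim, a subsegment of $[a_j,a'_j]$ of length at least $\rho-4\delta$ lies within $2\delta$ of $[a_{j+1},a'_{j+1}]$. Each point of this subsegment is within $\kappa$ of one of the boundedly many points just counted. So $\rho$ is uniformly bounded.

Thus for each $j$ there is a point $\eta_j\in\eta$ uniformly close to $\gamma_j$, where we take $\eta_0$ and $\eta_l$ to be the endpoints of $\eta$. The segments $[\eta_j,\eta_{j+1}]$ cover $\eta$. By slimness of polygons and stability of quasigeodesics, each lies uniformly close to $\gamma_jf_{j+1}\gamma_{j+1}$.
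\end{proof}

\subsection{From $G'$ to $G$}

Choose a representative $\bar c$ of each right coset $c$ of $G'$ in $G$, with $1$ representing $G'$. For each $c$ and each $y\in Y$, fix a nonempty word $w_{c,y}$ in $(A\cup\{t\})^{\pm1}$ representing $\bar c\,y\,\overline{cy}^{\,-1}$.

Let $\calA$ be a connected $Y$-labelled graph with base vertex $v_0$ and $N\geq1$ edges, defining $H\leq G$. Form a graph with vertices $(v,c)$ by adding a path labelled $w_{c,y}$ from $(v,c)$ to $(v',cy)$ whenever $\calA$ has an edge labelled $y$ from $v$ to $v'$. Let $\calA^\sharp$ be the component of $(v_0,G')$. It has $O(N)$ edges and is built in time $O(N)$. A path from $v_0$ to $v$ with value $g$ lifts to a path ending at $(v,c)$, where $c=G'g$, and the lift has value $g\bar c^{\,-1}$. Up to backtracks, all paths from the base vertex to $(v,c)$ arise in this way. In particular $\calA^\sharp$ defines $H\cap G'$.

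For a subgraph $\Lambda\subset\Sch(H)$, let $\mathcal N_R(\Lambda)$ be the union of $\Lambda$ with all edge paths of length at most $R$ that start in it.

\begin{prop}\label{prop:image}
The image $\Lambda$ of $\calA$ in $\Sch(H)$, together with the morphism $\calA\to\Lambda$, can be computed in time $O(N\log^*(N))$. So can $\mathcal N_R(\Lambda)$, for each fixed $R$.
\end{prop}
\begin{proof}
Run the algorithm on $\calA^\sharp$. We claim that vertices $v,v'$ of $\calA$ have the same image in $\Sch(H)$ if and only if, for some $c$, both $(v,c)$ and $(v',c)$ lie in $\calA^\sharp$ and have the same image in $\Gamma_F$.

If $v,v'$ have the same image then, since $\calA$ defines $H$, they are reached from $v_0$ by paths with one and the same value $g$. Take $c=G'g$ and apply Proposition \ref{prop:embed}. Conversely, if $(v,c)$ and $(v',c)$ are identified, then $v,v'$ are reached by paths with values $g,g'$ satisfying $(H\cap G')g\bar c^{\,-1}=(H\cap G')g'\bar c^{\,-1}$. Hence $Hg=Hg'$.

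So we group the vertices $(v,c)$ by $c$ and by their image in $\Gamma_F$, merge the first coordinates in each group, and discard duplicate edges. This takes $O(N)$ further operations. To obtain $\mathcal N_R(\Lambda)$, first attach to each vertex of $\calA$ a copy of the ball of radius $R$ in the Cayley tree of $F(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We allow as input any graph $\calA$ as above, for example the bouquet of $w_1,\ldots,w_n$. Run the algorithm on $\calA^\sharp$. Replace each edge of $\Gamma_F$ by a path labelled by a fixed nonempty word in $Y^{\pm1}$ with the same value, and join the result to $\calA$ at the base vertex. The new graph $\calA'$ defines $H$, and it has $O(N)$ edges by Proposition \ref{prop:count}. Let $\Lambda$ be its image in $\Sch(H)$.

Let $h\in H$ and $c=G'h$. Then $h\bar c^{\,-1}$ is the value of a path in $\Gamma_F$ starting at the base vertex. By Proposition \ref{prop:embed} we may take its label to be reduced. The inclusion $G'\to G$ is a quasi-isometry, and $h\bar c^{\,-1}$ is at bounded distance from $h$. So Lemma \ref{lem:track} gives $R$, independent of $h$ and $\calA$, such that every geodesic from $1$ to $h$ in the Cayley graph of $(G,Y)$ stays within $R-1$ of the values of the prefixes of this label. Those values project to vertices of $\Lambda$. Therefore
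\[
\calS(H)\subset\mathcal N_R(\Lambda).
\]
The right side has $O(N)$ vertices, which gives the bound on the size of $\calS(H)$. As $\calS(H)$ is connected, it also gives the quasiconvexity constant.

Compute $\mathcal N_R(\Lambda)$ by Proposition \ref{prop:image}. The geodesic words of $G$ are the language of a fixed finite automaton \cite[Theorem 3.4.5]{Eps}. Form its product with $\mathcal N_R(\Lambda)$, regarded as an automaton that starts and accepts at the base vertex. Two graph searches find, in time $O(N)$, the transitions of the product that lie on accepting paths. Their projections, together with the base vertex, form $\calS(H)$.
\end{proof}

\section{Applications}\label{sec:applications}

Theorem \ref{thm:apps} is the combination of the next three propositions. Here $\delta$ is an integer such that triangles in the Cayley graph of $(G,Y)$ are $\delta$-slim.

\subsection{Membership, equality and intersections}

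\begin{prop}\label{prop:membership}
Subgroup membership and equality of subgroups can be decided in time $O(N\log^*(N))$. The graph $\calS(H_1\cap H_2)$ can be computed in time $O(N^2\log^*(N))$.
\end{prop}
\begin{proof}
Given any number of words to be tested, attach an arc labelled by each of them to the base vertex of the bouquet of generators, leaving the other end free. This does not change the subgroup. A word represents an element of the subgroup exactly when the free end of its arc maps to the base vertex of the Schreier graph. Proposition \ref{prop:image} decides this for all the words at once, and two such runs decide equality.

The base component of the fibre product of $\calS(H_1)$ and $\calS(H_2)$ has $O(N^2)$ edges. It defines $H_1\cap H_2$, since a geodesic word for an element of the intersection labels a based loop in both factors. The proof of Theorem \ref{thm:main} applies to this graph.
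\end{proof}

\subsection{Index and presentations}

Put $\rho=2\delta+2$ and $\Lambda=\mathcal N_\rho(\calS(H))$. By Theorem \ref{thm:main} and Proposition \ref{prop:image}, this graph has size $O(N)$ and is computed in time $O(N\log^*(N))$. The preimage $\Sigma$ of $\calS(H)$ in the Cayley graph is the union of all geodesics between points of $H$.

\begin{prop}
The index of $H$ can be computed in time $O(N\log^*(N))$.
\end{prop}
\begin{proof}
Suppose that the index is finite. Any $g\in G$ lies on a bi-infinite geodesic, all of whose points are at bounded distance from $H$. Choose points on it far from $g$ on both sides, and nearest points of $H$ to them. The resulting quadrilateral shows that $g$ is within $2\delta$ of $\Sigma$. Hence $\Lambda=\Sch(H)$, and every letter of $Y^{\pm1}$ can be read at every vertex of $\Lambda$. Conversely, if $\Lambda$ has this last property, then it is all of the connected graph $\Sch(H)$. We test the property and, if it holds, count the vertices.
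\end{proof}

\begin{prop}
A presentation of $H$ of total length $O(N)$ can be computed in time $O(N\log^*(N))$.
\end{prop}
\begin{proof}
Let $\Omega$ be the preimage of $\Lambda$ in the Cayley graph. A geodesic between two vertices of $\Sigma$ is a side of a geodesic quadrilateral whose other sides lie in $\Sigma$, so it is contained in $\Omega$. Thus $\Omega$ is connected, and distances between its vertices exceed those in the Cayley graph by at most $4\rho$. It follows that $\Omega$ is hyperbolic with a constant independent of $H$. There is therefore a fixed $\ell$ such that filling all closed paths of length at most $\ell$ makes $\Omega$ simply connected \cite[Chapter III.H]{BH}.

The group $H$ acts freely on $\Omega$ with quotient $\Lambda$. So $H$ is the quotient of $\pi_1(\Lambda)$ by the closed paths of length at most $\ell$ whose value in $G$ is trivial. There are $O(N)$ such paths, and they are found by reading a fixed list of words at each vertex. Collapsing a spanning tree of $\Lambda$ gives the presentation.
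\end{proof}

\subsection{The proof of Theorem \ref{thm:intro}}\label{sec:intro-proof}

A one-relator group with torsion is hyperbolic and locally quasiconvex by \cite[Theorem 1.4]{Lin1}, and it is virtually free-by-cyclic by \cite{KL}. The fundamental group of a closed hyperbolic surface is hyperbolic, and it is locally quasiconvex because its finitely generated subgroups are convex cocompact. It is free-by-cyclic because it maps onto $\mathbb Z$ and its subgroups of infinite index are free. In both cases Proposition \ref{prop:membership} applies. \qed

\end{document}
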